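\documentclass[10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ddt}{\frac{d}{dt}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Piecewise classical solutions to a chemotaxis-Navier-Stokes system with arbitrary or no degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}

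\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We study the system
\[
 n_t+\uu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+f(n),\qquad
 c_t+\uu\cdot\nabla c=\Delta c-c+n,
\]
\[
 \uu_t+(\uu\cdot\nabla)\uu=\Delta\uu+\nabla P+n\nabla\phi,\qquad \nabla\cdot\uu=0
\]
in a bounded planar domain. Ding and Lankeit obtained global generalized solutions when $f(s)\le rs-\mu s^\gamma$ with $\gamma>1$. We assume only that $f\in C^1([0,\infty))$ satisfies $f(0)\ge0$ and is bounded above by an affine function. For arbitrary data in $L^1\times L^1\times L^2$ we construct a global solution which is classical at all positive times outside a locally finite set. At each exceptional time a mass of at least $4\pi$ collapses and is lost. If $f(s)\le b-\mu s\ln(1+s)$ and the initial signal is square integrable, then this solution is also a generalized solution in the sense of Ding and Lankeit, with equality in their supersolution condition. It is eventually smooth and bounded under an explicit condition on $f$.
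\end{abstract}

\section{Introduction}

The subject of this paper is the Keller-Segel-Navier-Stokes problem
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
 n_t+\uu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+f(n), & x\in\Omega,\ t>0,\\
 c_t+\uu\cdot\nabla c=\Delta c-c+n, & x\in\Omega,\ t>0,\\
 \uu_t+(\uu\cdot\nabla)\uu=\Delta\uu+\nabla P+n\nabla\phi,\quad \nabla\cdot\uu=0, & x\in\Omega,\ t>0,\\
 \partial_\nu n=\partial_\nu c=0,\quad \uu=0, & x\in\partial\Omega,\ t>0,\\
 (n,c,\uu)(\cdot,0)=(n_0,c_0,\uu_0), & x\in\Omega,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^2$ with smooth boundary. Ding and Lankeit \cite{DL} proved that \eqref{sys} has global generalized solutions whenever $f$ provides degradation of some superlinear power order. Their existence theorem does not assert smoothness at any time. We show that degradation is not needed for global solvability, and that there are global solutions which are classical except at isolated times.

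\medskip
\textbf{The system.} In \eqref{sys}, cells of density $n$ produce a signal of concentration $c$ and move up its gradient. Both are carried by an incompressible fluid with velocity $\uu$ and pressure $P$, on which the cells act through buoyancy in a given potential $\phi\in W^{2,\infty}(\Omega)$. The function $f$ accounts for birth and death.

For $f\equiv0$ and without fluid, solutions of mass less than $4\pi$ are global and bounded \cite{NSY}. There are unbounded solutions with any larger mass outside $4\pi\mathbb N$ if $\Omega$ is simply connected \cite{HW}, and blow-up in finite time occurs in discs \cite{HV}. The concentration of mass at blow-up points is studied in \cite{NSS}. For parabolic-elliptic simplifications, solutions have been continued beyond blow-up as measures \cite{DS,LSV}.

Still without fluid, Winkler constructed global generalized solutions under the condition $f(s)/s\to-\infty$ \cite{W23}; see \cite{W20a} for earlier work and Fuest \cite{Fu} for another approach. Immediate smoothing of data in $L^1\times W^{1,2}$ is known in planar domains when the degradation is quadratic \cite{L21}.

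For the full system \eqref{sys}, global classical solutions exist for quadratic degradation \cite{TW} and for certain slightly weaker, sub-logistic sources \cite{DX}. For $f\equiv0$, Winkler found global generalized solutions if $\io n_0<2\pi$ \cite{W20b}, and the optimal mass threshold is the subject of the recent preprint \cite{DWZ}. For large data and weak degradation the closest result is that of \cite{DL}. It gives a global generalized solution if
\begin{equation}\label{fDL}
 f(0)=0,\qquad f(s)\le rs-\mu s^\gamma\quad(s\ge0)\qquad\text{with } r\in\R,\ \mu>0,\ \gamma>1,
\end{equation}
and if $n_0\in L^1(\Omega)$, $\uu_0\in L^2(\Omega;\R^2)$ is solenoidal, and $c_0$ lies in the domain of a positive power of $-\Delta+1$ in $L^2(\Omega)$. This solution is eventually smooth when $\mu>\mu_0(\gamma,\Omega)r_+$. Related results for two species and for three dimensions are in \cite{LL} and \cite{WWX,TX}, respectively.

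Throughout, we suppose only that
\begin{equation}\label{f}
 f\in C^1([0,\infty)),\qquad f(0)\ge0,\qquad f(s)\le a(1+s)\quad(s\ge0)\qquad\text{for some }a\ge0,
\end{equation}
and that
\begin{equation}\label{init}
 0\le n_0\in L^1(\Omega),\quad n_0\not\equiv0,\qquad 0\le c_0\in L^1(\Omega),\qquad \uu_0\in L^2_\sigma(\Omega).
\end{equation}
Here $L^2_\sigma(\Omega)$ is the closure in $L^2(\Omega;\R^2)$ of the solenoidal test fields. Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{f} and \eqref{init}. Then \eqref{sys} has a global piecewise classical solution $(n,c,\uu)$ in the sense of Definition~\ref{def:pw}. In particular, there is a set $\Sigma\subset(0,\infty)$ such that $(n,c,\uu)$ is of class $C^{2,1}$ and solves the equations classically in $\Ombar\times((0,\infty)\setminus\Sigma)$. Moreover, $f(n)\in L^1_{loc}(\Ombar\times[0,\infty))$, and there are numbers $m_T\ge4\pi$, $T\in\Sigma$, such that for all $t>0$
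\begin{equation}\label{balance}
 0<\io n(\cdot,t)=\io n_0+\int_0^t\io f(n)-\sum_{T\in\Sigma\cap(0,t]}m_T
\end{equation}
and
\begin{equation}\label{count}
 \#\big(\Sigma\cap(0,t]\big)<\frac1{4\pi}\Big\{\e^{at}\Big(|\Omega|+\io n_0\Big)-|\Omega|\Big\}.
\end{equation}
\end{theorem}

The solution concept of \cite{DL} requires $\nabla c$ and $\nabla\uu$ to be square integrable across the singular times. For this, degradation of Gompertz type is enough.

\begin{theorem}\label{th2}
Suppose in addition that $c_0\in L^2(\Omega)$ and that, with some $b\ge0$ and $\mu>0$,
\begin{equation}\label{gomp}
 f(s)\le b-\mu s\ln(1+s)\qquad\text{for all }s\ge0.
\end{equation}
Then the solution from Theorem~\ref{th1} is a global generalized solution in the sense of Definition~\ref{def:gen}, and \eqref{super} holds with equality.
\end{theorem}

Since \eqref{fDL} implies \eqref{f} and \eqref{gomp}, these theorems contain the existence theorem of \cite{DL}. They weaken its hypotheses on $f$ and $c_0$, add smoothness outside a locally finite set of times, and replace its mass inequality by the identity \eqref{balance}. For large times we obtain:

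\begin{theorem}\label{th3}
Let $(n,c,\uu)$ and $\Sigma$ be as in Theorem~\ref{th1}.
\begin{enumerate}
\item[(i)] Suppose that $f\le\bar f$ for a concave function $\bar f\colon[0,\infty)\to\R$ with $\bar f(4\pi/|\Omega|)<0$. Then $\Sigma$ is finite, and there are $t_*>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{evbound}
 \sup_{t\ge t_*}\|(n,c,\uu)\|_{C^{2+\theta,1+\theta/2}(\Ombar\times[t,t+1])}<\infty.
\end{equation}
This applies under \eqref{fDL} whenever $\mu>(|\Omega|/4\pi)^{\gamma-1}r_+$.
\item[(ii)] If $f\le0$, then $\#\Sigma<\frac1{4\pi}\io n_0$, so the solution is eventually smooth whatever its mass. In particular, $\Sigma=\emptyset$ if $\io n_0\le4\pi$. If $\io n_0<4\pi$, then \eqref{evbound} holds for every $t_*>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\normalfont
(a) The proof in \cite{DL} gives $\mu_0=(16C_*^4|\Omega|/3)^{\gamma-1}$ with a Gagliardo-Nirenberg constant $C_*$. Concentrating Gaussians show that $C_*^4\ge\frac1{2\pi}$, so the condition in (i) is weaker. In view of \cite{DWZ}, we claim no priority for the assertions in (ii) on $f\equiv0$ with mass up to $4\pi$.

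(b) We do not assert uniqueness, nor that our solution coincides with the one constructed in \cite{DL}. We also leave open whether $\Sigma$ can be nonempty under \eqref{fDL}, and whether there are only finitely many singular points in space at a time $T\in\Sigma$.
\end{remark}

\section{The solution concept}

We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, $s_\pm=\max\{\pm s,0\}$ and $U=(n,c,\uu)$. We let $X=L^1(\Omega)\times L^1(\Omega)\times L^2_\sigma(\Omega)$, normed by the sum of the three norms, and let $X_+$ be the set of triples satisfying \eqref{init}.

We call $U$ a \emph{classical solution on an interval} $I$ if its components belong to $C^{2,1}(\Ombar\times I)$, if $n>0$ and $c\ge0$, and if the equations and boundary conditions in \eqref{sys} hold pointwise with some $P\in C^{1,0}(\Ombar\times I)$.

\begin{definition}\label{def:pw}
A map $U\colon[0,\infty)\to X_+$ with $U(0)=(n_0,c_0,\uu_0)$ is a global piecewise classical solution of \eqref{sys} if there is a set $\Sigma\subset(0,\infty)$, having finite intersection with each bounded interval, such that
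\begin{enumerate}
\item[(i)] $U$ is a classical solution on each component of $(0,\infty)\setminus\Sigma$;
\item[(ii)] $c\in C^0([0,\infty);L^1(\Omega))$ and $\uu\in C^0([0,\infty);L^2_\sigma(\Omega))$;
\item[(iii)] $n(t)\to n(T)$ in $L^1(\Omega)$ as $t\searrow T$ for each $T\in\Sigma\cup\{0\}$;
\item[(iv)] $n(t)\to n(T)$ in measure as $t\nearrow T$ for each $T\in\Sigma$.
\end{enumerate}
\end{definition}

Thus the state at a singular time is determined by the past, and the only mass that can be lost is mass which has concentrated on sets of vanishing measure. By Lemma~\ref{lem:distr} below, the last two equations and a renormalized form of the first hold in the sense of distributions across $\Sigma$.

The next notion is that of \cite[Section 2]{DL}. It depends on $\uu_0$ only through its Helmholtz projection, so that nothing is lost by assuming $\uu_0\in L^2_\sigma(\Omega)$.

\begin{definition}\label{def:gen}
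Let $n\ge0$, $c\ge0$ and $\uu$ be such that $n$, $f(n)$ and $|\nabla\ln(1+n)|^2$ belong to $L^1_{loc}(\Ombar\times[0,\infty))$, $c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$, $\uu\in L^2_{loc}([0,\infty);W^{1,2}_0(\Omega;\R^2))$ and $\nabla\cdot\uu=0$. Put $\ell=\ln(1+n)$. Then $U$ is a global generalized solution of \eqref{sys} if
\[
 \io n(\cdot,t)\le\io n_0+\int_0^t\io f(n)\qquad\text{for a.e. }t>0,
\]
and if for all nonnegative $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^2)$
\begin{align}
 -\int_0^\infty\!\!\io c\varphi_t-\io c_0\varphi(0)
 &=\int_0^\infty\!\!\io\big\{(c\uu-\nabla c)\cdot\nabla\varphi+(n-c)\varphi\big\},\label{weakc}\\
 -\int_0^\infty\!\!\io \uu\cdot\psi_t-\io\uu_0\cdot\psi(0)
 &=\int_0^\infty\!\!\io\big\{(\uu\otimes\uu-\nabla\uu):\nabla\psi+n\nabla\phi\cdot\psi\big\},\label{weaku}\\
 -\int_0^\infty\!\!\io\ell\varphi_t-\io\ln(1+n_0)\varphi(0)
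 &\ge\int_0^\infty\!\!\io\Big(\ell\uu-\nabla\ell+\frac n{1+n}\nabla c\Big)\cdot\nabla\varphi\nonumber\\
 &\quad+\int_0^\infty\!\!\io\Big(|\nabla\ell|^2-\frac n{1+n}\nabla\ell\cdot\nabla c+\frac{f(n)}{1+n}\Big)\varphi.\label{super}
\end{align}
\end{definition}

We do not regularize the equations. Instead we follow the classical solution until it blows up, discard what has concentrated, and start again. This scheme is borrowed from Struwe's work on the harmonic map flow \cite{St}, with mass in the role of energy. Two ingredients make it work here.

The first is an a priori estimate which holds as long as the mass above some fixed level stays below $4\pi$ (Lemma~\ref{lem:reg}). It uses the free energy and the Moser-Trudinger inequality as in \cite{NSY}. The fluid and the source destroy the monotonicity of the free energy. We compensate for this by a coercivity property of the dissipation, proved by a rescaling argument of the type familiar from the Liouville equation.

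The second is a local existence theory in $X$ (Lemma~\ref{lem:loc}). Assuming \eqref{f} only, we have no $W^{1,2}$ bound for the signal at a blow-up time, and $L^1$ signals are supercritical for the scaling of the system. We show that mass nevertheless needs time to concentrate. For this we use quantities of the form $\beta(n)\e^{-c}$. Such products go back, in this context, to Winkler's generalized solution theory \cite{W20a,W23}.

\section{Classical solutions}

Let $\PP$ be the Helmholtz projection, $\A$ the Stokes operator in $L^2_\sigma(\Omega)$, and $\e^{t\Delta}$ the Neumann heat semigroup. We use the standard facts that $D(\A^\alpha)\hookrightarrow W^{2\alpha,2}(\Omega;\R^2)$ for $\alpha\in[0,1]$ and that $\|\A^\alpha\e^{-t\A}\|\le Ct^{-\alpha}$. Constants $C$ may change from line to line and may always depend on $\Omega$, $\phi$ and $f$.

We start from the usual local theory for regular data.

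\begin{lemma}\label{lem:std}
For data in $X_+\cap\big(C^0(\Ombar)\times W^{1,4}(\Omega)\times D(\A^{3/4})\big)$ there is a classical solution on some interval $(0,T)$ which attains these data in $X$. A classical solution on $[t_0,t_1)$ is determined by its value at $t_0$ and has a maximal extension to the right. It can be extended beyond $t_1<\infty$ if
\[
 \limsup_{t\nearrow t_1}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,4}(\Omega)}+\|\A^{3/4}\uu(t)\|_2\big)<\infty.
\]
\end{lemma}

\begin{proof}
This is the contraction argument of \cite[Lemma 2.1]{W12}, which is applied to \eqref{sys} in \cite{TW}. It uses only the local Lipschitz continuity of $f$. Positivity of $n$ follows from $f(0)\ge0$ and the strong maximum principle.
\end{proof}

The following identity will be used with three different choices of $\beta$.

\begin{lemma}\label{lem:test}
Let $U$ be a classical solution on $I$, and let $\beta\in C^2((0,\infty))$ and $\lambda\in C^1(I)$. Put $z=\e^{-\lambda c}$ and $w=\beta(n)z$. Then
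\begin{equation}\label{weq}
 w_t=\Delta w-\nabla\cdot F+g\quad\text{in }\Omega,\qquad \partial_\nu w=F\cdot\nu=0\quad\text{on }\partial\Omega,
\end{equation}
where $F=w\uu+n\beta'z\nabla c$ and, with $\beta,\beta',\beta''$ evaluated at $n$,
\begin{align*}
 g=z\big\{&-\beta''|\nabla n|^2+(n\beta''+2\lambda\beta')\nabla n\cdot\nabla c-(\lambda n\beta'+\lambda^2\beta)|\nabla c|^2\\
 &+\beta'f(n)+(\lambda-\lambda')\beta c-\lambda\beta n\big\}.
\end{align*}
\end{lemma}

\begin{proof}
With $\mathcal L=\partial_t+\uu\cdot\nabla-\Delta$ we have
\begin{align*}
 \mathcal L\beta(n)&=-\beta''|\nabla n|^2-\beta'\nabla\cdot(n\nabla c)+\beta'f(n),\\
 \mathcal Lz&=z\{-\lambda^2|\nabla c|^2+\lambda(c-n)-\lambda'c\},
\end{align*}
and $\mathcal Lw=z\mathcal L\beta(n)+\beta\mathcal Lz+2\lambda\beta'z\nabla n\cdot\nabla c$. It remains to insert
\[
 -z\beta'\nabla\cdot(n\nabla c)=-\nabla\cdot(n\beta'z\nabla c)+n\beta''z\nabla n\cdot\nabla c-\lambda n\beta'z|\nabla c|^2.\qedhere
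\]
\end{proof}

Equations of this form provide one-sided estimates and limits in time.

\begin{lemma}\label{lem:lin}
Let $w\in C^{2,1}(\Ombar\times[t_0,t_1))$ satisfy \eqref{weq} with $F\in C^{1,0}$ and $g\in C^0$. Then for $t_0\le s<t<t_1$
\begin{equation}\label{onesided}
 \big\|\big(w(t)-\e^{(t-s)\Delta}w(s)\big)_\pm\big\|_1\le|\Omega|^{1/2}\|F\|_{L^2(\Omega\times(s,t))}+\|g_\pm\|_{L^1(\Omega\times(s,t))}.
\end{equation}
If $t_1<\infty$, $F\in L^2(\Omega\times(t_0,t_1))$ and $g\in L^1(\Omega\times(t_0,t_1))$, then $w(t)$ converges in $L^1(\Omega)$ as $t\nearrow t_1$.
\end{lemma}

\begin{proof}
We have $w(t)-\e^{(t-s)\Delta}w(s)=W(t)+\int_s^t\e^{(t-\sigma)\Delta}g(\sigma)\,d\sigma$, where $W$ solves the Neumann problem $W_t=\Delta W-\nabla\cdot F$, $W(s)=0$. Testing by $W$ gives $\|W(t)\|_2\le\|F\|_{L^2(\Omega\times(s,t))}$. Since $\e^{t\Delta}$ preserves order and integrals, \eqref{onesided} follows.

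Under the additional assumptions, $\sup_{t\in(s,t_1)}\|w(t)-\e^{(t-s)\Delta}w(s)\|_1\to0$ as $s\nearrow t_1$. For fixed $s$, the function $\e^{(t-s)\Delta}w(s)$ converges as $t\nearrow t_1$. Hence $w(t)$ satisfies the Cauchy criterion.
\end{proof}

\section{Uniform estimates}

In this section $U$ is a classical solution on $[t_0,t_1)$ with $t_1\le\infty$, and $J$ denotes an arbitrary subinterval of length at most $1$. We say that $U$ is \emph{$M$-bounded} if
\[
 \|c(t_0)\|_1\le M,\qquad\|\uu(t_0)\|_2\le M,\qquad\|n(t)\|_1\le M\quad\text{for all }t\in[t_0,t_1).
\]
Unless stated otherwise, constants do not depend on $t_0$, $t_1$ or the particular solution. We begin with the consequences of integrating the first two equations.

\begin{lemma}\label{lem:mass}
We have $\ddt\io n=\io f(n)$, and hence
\begin{equation}\label{massgrowth}
 |\Omega|+\io n(t)\le\e^{a(t-t_0)}\Big(|\Omega|+\io n(t_0)\Big).
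\end{equation}
If $t_1<\infty$, then $U$ is $M$-bounded with $M$ depending only on upper bounds for $\|U(t_0)\|_X$ and $t_1-t_0$. If $U$ is $M$-bounded, then $\|c(t)\|_1\le M$ for all $t$, and $\int_J\io|f(n)|\le C(M)$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{f}, and the bound for $c$ follows from $\ddt\io c=\io n-\io c$. Finally, $\int_J\io f(n)_+\le a(|\Omega|+M)$ and $\int_J\io f(n)\ge-M$.
\end{proof}

\subsection{Estimates for \texorpdfstring{$\uu$}{u}}

A force that is only bounded in $L^1(\Omega)$ does not fit into the energy inequality. We therefore first subtract the solution of a strongly damped Stokes problem.

\begin{lemma}\label{lem:u}
If $U$ is $M$-bounded, then with $C=C(M)$
\begin{equation}\label{ubound}
 \|\uu(t)\|_2\le C\quad\text{for all }t,\qquad\int_J\|\uu\|_4^4\le C,
\end{equation}
and
\begin{equation}\label{ushort}
 \|\uu(t)\|_2\le\|\uu(t_0)\|_2+C(t-t_0)^{1/8}\qquad\text{if }t-t_0\le1.
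\end{equation}
If $t_1<\infty$, then $\uu(t)$ converges in $L^2_\sigma(\Omega)$ as $t\nearrow t_1$.
\end{lemma}

\begin{proof}
Since $D(\A^{5/8})\hookrightarrow L^\infty$, duality gives $\|\A^{-5/8}\PP(n\nabla\phi)\|_2\le C\|n\|_1$. For $L\ge1$ let
\[
 \vv(t)=\int_{t_0}^t\e^{-(t-s)(\A+L)}\PP(n(s)\nabla\phi)\,ds.
\]
As $D(\A^{1/4})\hookrightarrow L^4$, we have
\[
 \|\vv(t)\|_4\le CM\int_0^{t-t_0}\sigma^{-7/8}\e^{-L\sigma}\,d\sigma\le CM\min\{L^{-1/8},(t-t_0)^{1/8}\}
\]
with $C$ independent of $L$. The difference $\ww=\uu-\vv$ satisfies $\ww(t_0)=\uu(t_0)$ and
\begin{equation}\label{wfluid}
 \ww_t+\A\ww=L\vv-\PP\nabla\cdot(\uu\otimes\uu).
\end{equation}
We test by $\ww$ and use $\io((\uu\cdot\nabla)\ww)\cdot\ww=0$. This gives
\begin{align*}
 \frac12\ddt\|\ww\|_2^2+\|\nabla\ww\|_2^2
 &=L\io\vv\cdot\ww+\io((\uu\cdot\nabla)\ww)\cdot\vv\\
 &\le C_\Omega\|\vv\|_4\|\nabla\ww\|_2^2+\big(C_\Omega L\|\vv\|_4+\|\vv\|_4^2\big)\|\nabla\ww\|_2.
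\end{align*}
Fix $L=L(M)$ so large that $C_\Omega\|\vv\|_4\le\frac14$. Then $\ddt\|\ww\|_2^2+\|\nabla\ww\|_2^2\le C(M)$. This proves \eqref{ushort}. Together with Poincar\'e's inequality and $\|\ww\|_4^4\le C\|\ww\|_2^2\|\nabla\ww\|_2^2$ it also proves \eqref{ubound}.

Let $t_1<\infty$. The function $\A^{1/4}\vv$ is the convolution of the integrable kernel $\A^{7/8}\e^{-\sigma(\A+L)}$ with a bounded function, so it is uniformly continuous in $L^2$. With $V=D(\A^{1/2})$ we have $\ww\in L^2((t_0,t_1);V)$, and \eqref{wfluid} and \eqref{ubound} give $\ww_t\in L^2((t_0,t_1);V^*)$. Therefore $\ww$ extends to an element of $C^0([t_0,t_1];L^2_\sigma(\Omega))$.
\end{proof}

\subsection{Estimates for \texorpdfstring{$c$}{c}}

For the signal we use Nash's argument \cite{Na}, which is not affected by a solenoidal drift.

\begin{lemma}\label{lem:c}
Let $U$ be $M$-bounded, and let $t_0\le s<t<t_1$ with $t-s\le1$. Then
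\begin{align}
 \|c(t)-\xi\|_1&\le\|c(s)-\xi\|_1+C(M,\xi)(t-s)&&\text{for }\xi\in C_0^\infty(\Omega),\label{cshort}\\
 \|c(t)\|_p&\le\|\xi\|_p+C(t-s)^{\frac1p-1}\|c(s)-\xi\|_1+C(M)&&\text{for }p\in\{2,4\},\ \xi\in L^p(\Omega),\label{cp}\\
 \|c(t)\|_\infty&\le C(M)\Big\{\frac1{t-s}+\max_{[s,t]}\ln(1+\|n\|_2^2)\Big\}.\label{clog}
\end{align}
If $t_1<\infty$, then $c(t)$ converges in $L^1(\Omega)$ as $t\nearrow t_1$.
\end{lemma}

\begin{proof}
Let $S(t,s)$ be the evolution operator of the Neumann problem for $v_t+\uu\cdot\nabla v=\Delta v$. It is a contraction in every $L^p(\Omega)$, and $\ddt\|v\|_2^2=-2\|\nabla v\|_2^2$. Nash's inequality $\|v\|_2^4\le C\|v\|_1^2\|v\|_{W^{1,2}}^2$ therefore gives $\|S(t,s)\|_{L^1\to L^2}\le C(t-s)^{-1/2}$. The adjoint operator is of the same type. By duality, composition and interpolation,
\begin{equation}\label{nash}
 \|S(t,s)\|_{L^q\to L^p}\le C(t-s)^{\frac1p-\frac1q}\qquad\text{for }1\le q\le p\le\infty,
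\end{equation}
with $C$ depending only on $\Omega$.

For $\xi\in C_0^\infty(\Omega)$, the function $c-\xi$ solves this problem with source $n-c+\Delta\xi-\uu\cdot\nabla\xi$. This source is bounded in $L^1(\Omega)$ by Lemmata~\ref{lem:mass} and~\ref{lem:u}, which proves \eqref{cshort}. Next,
\[
 0\le c(t)\le S(t,s)c(s)+\int_s^tS(t,\sigma)n(\sigma)\,d\sigma.
\]
Writing $c(s)=\xi+(c(s)-\xi)$ and using \eqref{nash}, we get \eqref{cp}. With $H=\max_{[s,t]}(1+\|n\|_2^2)$ we also get
\[
 \|c(t)\|_\infty\le\frac{CM}{t-s}+C\int_0^{1/H}\sqrt{H/\rho}\,d\rho+C\int_{1/H}^1\frac M\rho\,d\rho,
\]
and hence \eqref{clog}.

If $t_1<\infty$, then \eqref{cp} with $p=4$, $\xi=0$ and \eqref{ubound} show that $c\uu$ is square integrable in space and time near $t_1$. So Lemma~\ref{lem:lin} applies with $w=c$, $F=c\uu$ and $g=n-c$.
\end{proof}

\subsection{Estimates for \texorpdfstring{$n$}{n}}

Fix $M>0$, $h\ge0$ and $m\in(0,4\pi)$. Let $\K$ be the set of pairs $(n,c)\in C^2(\Ombar)\times C^2(\Ombar)$ such that
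\[
 n>0,\quad c\ge0,\quad\partial_\nu c|_{\partial\Omega}=0,\quad\|n\|_1\le M,\quad\|c\|_1\le M,\quad\io(n-h)_+\le m.
\]
In this subsection constants may depend on $M$, $h$ and $m$. The free energy and its dissipation are
\begin{align*}
 \F&=\io(n\ln n-n)-\io nc+\frac12\io(|\nabla c|^2+c^2),\\
 \D&=\io|2\nabla\sqrt n-\sqrt n\,\nabla c|^2+\io|\Delta c-c+n|^2.
\end{align*}

The Moser-Trudinger inequality of Chang and Yang \cite{CY} (see also \cite{NSY}) implies
\[
 \ln\Big(1+\io\e^v\Big)\le\frac1{8\pi}\|\nabla v\|_2^2+C(1+\|v\|_1)\qquad\text{for }v\in W^{1,2}(\Omega).
\]
We combine it with the elementary inequality $py\le p\ln(1+p)+\e^y$ for $p\ge0$, taking $y=v-\ln(1+\io\e^v)$. For all nonnegative functions $p$ this yields
\begin{equation}\label{MT}
 \io pv\le\io p\ln(1+p)+\|p\|_1\Big\{\frac1{8\pi}\|\nabla v\|_2^2+C(1+\|v\|_1)\Big\}+1.
\end{equation}

\begin{lemma}\label{lem:F}
There are $\delta>0$ and $C>0$ such that on $\K$
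\[
 \F\ge\delta\Big(\io n\ln(1+n)+\|c\|_{W^{1,2}}^2\Big)-C.
\]
\end{lemma}

\begin{proof}
Choose $\alpha>1$ with $\alpha m<4\pi$. By \eqref{MT} with $p=(n-h)_+$ and $v=\alpha c$,
\[
 \io nc\le hM+\io pc\le\frac1\alpha\io n\ln(1+n)+\frac{\alpha m}{8\pi}\|\nabla c\|_2^2+C.
\]
Since $n\ln n\ge n\ln(1+n)-1$, the claim follows.
\end{proof}

The dissipation is coercive on the same set. The reason is that a concentrating sequence with relatively small dissipation must contain a solution of Liouville's equation.

\begin{lemma}\label{lem:D}
There is $C>0$ such that $\|n\|_2^2+\|c\|_{W^{2,2}}^2\le C(1+\D)$ on $\K$.
\end{lemma}

\begin{proof}
Elliptic regularity gives $\|c\|_{W^{2,2}}\le C(\|n\|_2+\D^{1/2})$, so it suffices to estimate $\|n\|_2$. If this is impossible, there are $(n_k,c_k)\in\K$, with dissipation $\D_k$, such that $\rho_k=1/\|n_k\|_2$ satisfies $\rho_k^2(1+\D_k)\to0$. Then
\begin{equation}\label{D1}
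 \|c_k\|_{W^{2,2}}\le C\rho_k^{-1},\qquad\rho_k\|c_k\|_2\le C\rho_k\|c_k\|_1^{2/3}\|c_k\|_{W^{2,2}}^{1/3}\to0.
\end{equation}
Expanding the first square in $\D_k$ and integrating by parts, we find
\begin{equation}\label{D2}
 4\io|\nabla\sqrt{n_k}|^2+\io n_k|\nabla c_k|^2\le\D_k-2\io n_k\Delta c_k\le C\rho_k^{-2}.
\end{equation}

\emph{Step 1: a point of concentration.} Choose cut-off functions $\zeta_i$, supported in balls of radius $\rho_k$ with bounded overlap, such that $0\le\zeta_i\le1$, $|\nabla\zeta_i|\le C/\rho_k$ and $\sum_i\zeta_i^4\ge1$. Apply $\|v\|_4^4\le C\|v\|_2^2\|v\|_{W^{1,2}}^2$ to $v=\zeta_i\sqrt{n_k}$ and sum over $i$. For large $k$ this gives
\[
 \rho_k^{-2}=\io n_k^2\le C\Big(\sup_{x\in\R^2}\int_{\Omega\cap B_{\rho_k}(x)}n_k\Big)\io\big(|\nabla\sqrt{n_k}|^2+\rho_k^{-2}n_k\big).
\]
By \eqref{D2} there are $\eta>0$ and points $x_k$ with $\int_{\Omega\cap B_{\rho_k}(x_k)}n_k\ge\eta$. Along a subsequence, $\operatorname{dist}(x_k,\partial\Omega)/\rho_k$ either tends to infinity or stays bounded. In the second case we replace $x_k$ by a nearest boundary point and the radius $\rho_k$ by $R_0\rho_k$ with a suitable $R_0$. We also rotate the coordinates so that the inner normal at $x_k$ is $(0,1)$.

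\emph{Step 2: rescaling.} On $\Omega_k=(\Omega-x_k)/\rho_k$ put
\[
 Q_k(y)=\rho_k\sqrt{n_k(x_k+\rho_ky)},\qquad V_k(y)=\rho_k(\nabla c_k)(x_k+\rho_ky).
\]
By \eqref{D1}, \eqref{D2} and $\rho_k^2\D_k\to0$, we have
\begin{gather}
 \int_{\Omega_k}\big(Q_k^2+Q_k^4+|\nabla Q_k|^2+|\nabla V_k|^2+Q_k^2|V_k|^2\big)\le C,\label{D3}\\
 \int_{\Omega_k}\big(|2\nabla Q_k-Q_kV_k|^2+|\nabla\cdot V_k+Q_k^2|^2\big)\to0.\label{D4}
\end{gather}
Moreover, $\operatorname{curl}V_k=0$ in $\Omega_k$ and $V_k\cdot\nu=0$ on $\partial\Omega_k$.

In the first case let $H=\R^2$, and in the second let $H=\{y_2>0\}$. In the second case, on each bounded set and for large $k$, the domain $\Omega_k$ is given by $y_2>\theta_k(y_1)$, where $\theta_k\to0$ in $C^1_{loc}(\R)$. We then compose $Q_k$ and $V_k$ with $y\mapsto(y_1,y_2+\theta_k(y_1))$ and keep the notation. This map preserves area, and its derivative tends to the identity locally uniformly. In both cases, therefore, \eqref{D3} and \eqref{D4} hold on every set $B=H\cap B_R(0)$, and $\operatorname{curl}V_k\to0$ in $L^2(B)$. For large $R$ and then large $k$,
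\begin{equation}\label{D5}
 \eta\le\int_BQ_k^2\le m+h\rho_k^2|B|.
\end{equation}
The mean value $\overline V_k$ of $V_k$ over $B$ satisfies
\[
 |\overline V_k|\,\eta^{1/2}\le\|Q_kV_k\|_{L^2(B)}+\|Q_k\|_{L^4(B)}\|V_k-\overline V_k\|_{L^4(B)}\le C(R)
\]
by \eqref{D3} and the Sobolev-Poincar\'e inequality. Hence $Q_k$ and $V_k$ are bounded in $W^{1,2}(B)$.

\emph{Step 3: the limit.} Along a subsequence and for every $B$, we have $(Q_k,V_k)\to(Q,V)$ weakly in $W^{1,2}(B)$ and strongly in $L^4(B)$, with strong convergence of the traces in $L^2$. Thus
\[
 2\nabla Q=QV,\qquad-\nabla\cdot V=Q^2,\qquad\operatorname{curl}V=0\quad\text{in }H,\qquad0<\int_HQ^2\le m.
\]
So $V=\nabla W$ with $W\in W^{2,2}_{loc}(\overline H)$. In the second case $\partial_2W=0$ on $\partial H$, and we extend $Q$ and $W$ evenly to $\R^2$. In either case $\nabla(Q\e^{-W/2})=0$ in $\R^2$. After adding a constant to $W$ we therefore have $Q^2=\e^W$, and
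\[
 -\Delta W=\e^W\quad\text{in }\R^2,\qquad\int_{\R^2}\e^W\le2m<8\pi.
\]
Since $W$ is continuous, it is smooth by elliptic regularity. But by the theorem of Chen and Li \cite{CL}, every classical solution of this equation with $\int_{\R^2}\e^W<\infty$ has $\int_{\R^2}\e^W=8\pi$. This is a contradiction.
\end{proof}

We now return to the evolution problem. No lower bound on $f$ is assumed, so the source produces a term $\|f(n)\|_1\|c\|_\infty$ in the energy balance. We control it by means of \eqref{clog}.

\begin{lemma}\label{lem:L2}
Let $\tau\in(0,1)$. There is $C=C(M,h,m,\tau)$ such that every $M$-bounded classical solution with
\begin{equation}\label{noconc}
 \io(n(t)-h)_+\le m<4\pi\qquad\text{for all }t\in[t_0,t_1)
\end{equation}
satisfies $\|n(t)\|_2+\|c(t)\|_{W^{1,2}}\le C$ for all $t\in[t_0+\tau,t_1)$.
\end{lemma}

\begin{proof}
We have $(n(t),c(t))\in\K$ for all $t$, and $\F'=\io n_t(\ln n-c)-\io c_t(\Delta c-c+n)$. When the equations are inserted, the two terms $\pm\io n\uu\cdot\nabla c$ cancel, so that
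\begin{equation}\label{energy}
 \F'+\D=\io(\uu\cdot\nabla c)\Delta c+\io f(n)\ln n-\io f(n)c.
\end{equation}
Put $G=1+\|n\|_2^2+\|c\|_{W^{2,2}}^2$. By Lemma~\ref{lem:F} we can add a constant to $\F$ and obtain a function $Y\ge1$ with $\io n\ln(1+n)+\|c\|_{W^{1,2}}^2\le CY$. By Lemma~\ref{lem:D} there is $\delta>0$ with $\D\ge2\delta G-C$. The Gagliardo-Nirenberg and Young inequalities give
\[
 \io(\uu\cdot\nabla c)\Delta c\le C\|\uu\|_4\|c\|_{W^{1,2}}^{1/2}\|c\|_{W^{2,2}}^{3/2}\le\delta G+C\|\uu\|_4^4Y.
\]
Since $f(s)\ge-Cs$ on $[0,1]$ and $f(s)\le2as$ on $[1,\infty)$, we have $\io f(n)\ln n\le CY$. Hence \eqref{energy} implies
\begin{equation}\label{Y}
 Y'+\delta G\le C(1+\|\uu\|_4^4)Y+\|f(n)\|_1\|c\|_\infty.
\end{equation}
Testing the first equation by $n$ gives
\begin{align*}
 \frac12\ddt\|n\|_2^2+\|\nabla n\|_2^2&=-\frac12\io n^2\Delta c+\io nf(n)\\
 &\le C\|n\|_2\|n\|_{W^{1,2}}\|\Delta c\|_2+C(1+\|n\|_2^2).
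\end{align*}
By Young's inequality, $\Lambda=\ln(1+\|n\|_2^2)$ satisfies $\Lambda'\le C_1G$ for some $C_1>0$. Therefore $Z=Y+\frac\delta{2C_1}\Lambda$ satisfies
\begin{equation}\label{Z}
 Z'+\frac\delta2G\le C(1+\|\uu\|_4^4)Z+\|f(n)\|_1\|c\|_\infty.
\end{equation}
Moreover, $Z\le CG^{2/3}$. This follows from $\io nc\ge0$ and the interpolation inequalities
\[
 \io n\ln(1+n)\le3\io n^{4/3}\le3\|n\|_1^{2/3}\|n\|_2^{2/3},\qquad\|c\|_{W^{1,2}}^2\le C\|c\|_1^{2/3}\|c\|_{W^{2,2}}^{4/3}.
\]

Fix $s\in[t_0,t_1)$. For $t\in(s,t_1)$ with $\sigma=t-s\le1$, let $N(t)=\max_{t'\in[s,t]}(t'-s)^3Z(t')$. By \eqref{clog} on $[s+\frac\sigma2,t]$ and by Young's inequality,
\[
 \sigma^3\|c(t)\|_\infty\le C(1+N(t)),\qquad3\sigma^2Z\le C(\sigma^3G)^{2/3}\le\frac\delta2\sigma^3G+C.
\]
So \eqref{Z} yields $(\sigma^3Z)'\le Ck(1+N)$, where $k=1+\|\uu\|_4^4+\|f(n)\|_1$. Integrating, we obtain
\[
 N(t)\le C\int_s^tk\,(1+N).
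\]
By Lemmata~\ref{lem:mass} and~\ref{lem:u} we have $\int_s^tk\le C$, so Gronwall's lemma gives $N(t)\le C$. The choice $s=t-\tau$ now shows that $Z(t)\le C\tau^{-3}$.
\end{proof}

The remaining steps are subcritical.

\begin{lemma}\label{lem:reg}
There is $\theta\in(0,1)$ with the following property. Under the assumptions of Lemma~\ref{lem:L2}, there is $C=C(M,h,m,\tau)$ such that
\begin{equation}\label{schauder}
 \|U\|_{C^{2+\theta,1+\theta/2}(\Ombar\times J)}\le C\qquad\text{whenever }J\subset[t_0+\tau,t_1).
\end{equation}
In particular, if $t_1<\infty$, then $U$ can be extended beyond $t_1$ as a classical solution.
\end{lemma}

\begin{proof}
Each of the finitely many steps below holds after a further waiting time, which we take to be a small fixed fraction of $\tau$. By Lemma~\ref{lem:L2}, $\|n\|_2$ and $\|c\|_{W^{1,2}}$ are bounded.

Testing the fluid equation by $\uu$ gives $\int_J\|\nabla\uu\|_2^2\le C$. Testing it by $\A\uu$ gives
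\[
 \ddt\|\nabla\uu\|_2^2\le C\|\uu\|_4^4\|\nabla\uu\|_2^2+C\|n\|_2^2.
\]
By \eqref{ubound} and the uniform Gronwall lemma, $\|\nabla\uu\|_2$ is bounded. Hence $n\nabla\phi-(\uu\cdot\nabla)\uu$ is bounded in $L^{3/2}$. Since $D(\A^{1/6})\hookrightarrow L^3$, Duhamel's formula, with kernel $\sigma^{-11/12}$, bounds $\|\A^{3/4}\uu\|_2$. Thus $\uu$ is bounded in $W^{1,4}$ and in $L^\infty$.

Next we use the $L^q$-$L^p$ estimates for $\nabla\e^{\sigma\Delta}$ and $\e^{\sigma\Delta}\nabla\cdot$, whose norms are at most $C\sigma^{-\frac12-\frac1q+\frac1p}$ for $\sigma\le1$ (see \cite[Lemma 2.1]{Cao}). As $n-\uu\cdot\nabla c$ is bounded in $L^2$, the second equation bounds $\nabla c$ in $L^{12}$. For the first component we have
\[
 0\le n(t)\le\e^{(t-s)\Delta}n(s)+\int_s^t\e^{(t-\sigma)\Delta}\big\{a(1+n)-\nabla\cdot(n\uu+n\nabla c)\big\}\,d\sigma.
\]
The flux $n\uu+n\nabla c$ is bounded in $L^{12/7}$, so $n$ is bounded in $L^4$. Then the flux is bounded in $L^3$, so $n$ is bounded in $L^\infty$. In both steps the kernel is $(t-\sigma)^{-5/6}$. The second equation then bounds $\nabla c$ in $L^\infty$.

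Now the flux and $f(n)$ are bounded, and we apply linear theory after cutting off in time, as in \cite{L16}. Parabolic H\"older estimates bound $n$ in a H\"older space, and maximal $L^p$ regularity does the same for $c$ and $\nabla c$ \cite{LSU}. The force $n\nabla\phi-(\uu\cdot\nabla)\uu$ is bounded in $L^4$. So maximal $L^q$-$L^4$ regularity of the Stokes system \cite{GS}, with large $q$, gives H\"older bounds for $\uu$ and $\nabla\uu$. Finally we apply Schauder estimates to the Stokes system \cite{So}, to the equation for $c$, and then to
\[
 n_t=\Delta n-(\uu+\nabla c)\cdot\nabla n-n\Delta c+f(n).
\]
This proves \eqref{schauder}. The last assertion follows from Lemma~\ref{lem:std} on taking $\tau<t_1-t_0$.
\end{proof}

\section{Global existence. Proofs of Theorems~\ref{th1} and~\ref{th2}}

For $h>0$ let $\beta_h(s)=(1-s/h)_+^3$. This is a nonincreasing convex $C^2$ function on $[0,\infty)$, and
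\begin{equation}\label{slope}
 |\beta_h'|\ge\frac3{4h}\qquad\text{on }[0,h/2].
\end{equation}
We first estimate the terms in the corresponding version of \eqref{weq}.

\begin{lemma}\label{lem:wh}
Let $U$ be an $M$-bounded classical solution on $[t_0,t_1)$. Let $w_h=\beta_h(n)\e^{-c}$, and let $F_h$ and $g_h$ be as in Lemma~\ref{lem:test} for $\beta=\beta_h$ and $\lambda\equiv1$. Then for $t_0\le s<t<t_1$
\begin{align}
 \int_s^t\io\big(|F_h|^2+(g_h)_+\big)&\le C(M,h)\big\{t-s+\|c(t)-c(s)\|_1\big\},\label{Fg}\\
 \int_s^t\io|g_h|&\le C(M,h)(1+t-s).\label{gL1}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:test} with $\beta\equiv1$ and $\lambda\equiv1$ gives
\[
 \ddt\io\e^{-c}+\io\e^{-c}|\nabla c|^2=\io\e^{-c}(c-n)\le|\Omega|.
\]
Therefore
\begin{equation}\label{cgrad}
 \int_s^t\io\e^{-c}|\nabla c|^2\le|\Omega|(t-s)+\|c(t)-c(s)\|_1.
\end{equation}
For $\beta=\beta_h$ we have $|n\beta''+2\beta'|\le2h\beta''$, $h^2\beta''\le6$ and $n|\beta'|\le3$. Also $\beta'f(n)$ is bounded, because $\beta'$ vanishes on $[h,\infty)$. By Young's inequality,
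\[
 g_h\le9\e^{-c}|\nabla c|^2+C(h),\qquad|F_h|\le|\uu|+3\e^{-c}|\nabla c|.
\]
Now \eqref{cgrad} and \eqref{ubound} give \eqref{Fg}. Since $\int_s^t\io g_h=\io w_h(t)-\io w_h(s)\ge-|\Omega|$, we also get \eqref{gL1}.
\end{proof}

The next lemma shows that mass needs time to concentrate. The upper bound for $g_h$ prevents $n$ from falling quickly below its initial value. The mass balance then prevents it from rising.

\begin{lemma}\label{lem:stab}
Let $U_0=(n_0,c_0,\uu_0)\in X_+$ and $\eta>0$. There is $\delta>0$ such that every classical solution $U$ on an interval $[0,T)$ with $\|U(0)-U_0\|_X\le\delta$ satisfies
\[
 \|U(t)-U_0\|_X\le\eta\qquad\text{for all }t\in[0,\delta]\cap[0,T).
\]
\end{lemma}

\begin{proof}
Let $U_k$ be classical solutions on $[0,t_k]$ with $t_k\to0$ and $U_k(0)\to U_0$ in $X$. We have to show that $U_k(t_k)\to U_0$. By Lemma~\ref{lem:mass}, all $U_k$ are $M$-bounded with the same $M$.

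For each solenoidal test field $\xi$, the fluid equation and \eqref{ubound} give
\[
 \Big|\io(\uu_k(t_k)-\uu_k(0))\cdot\xi\Big|\le C(M,\xi)t_k.
\]
So $\uu_k(t_k)\rightharpoonup\uu_0$ in $L^2_\sigma(\Omega)$, and the convergence is strong by \eqref{ushort}. From \eqref{cshort} we get $\limsup_k\|c_k(t_k)-c_0\|_1\le2\|c_0-\xi\|_1$ for every $\xi\in C_0^\infty(\Omega)$. Hence $c_k(t_k)\to c_0$ in $L^1(\Omega)$.

Fix $h>0$ and put $w_k=\beta_h(n_k)\e^{-c_k}$. By \eqref{onesided} and \eqref{Fg},
\[
 \big\|\big(w_k(t_k)-\e^{t_k\Delta}w_k(0)\big)_+\big\|_1\to0.
\]
In $L^1(\Omega)$ we have $\e^{t_k\Delta}w_k(0)\to\beta_h(n_0)\e^{-c_0}$ and $\e^{-c_k(t_k)}\to\e^{-c_0}$. Therefore
\[
 \io\e^{-c_0}\big(\beta_h(n_k(t_k))-\beta_h(n_0)\big)_+\to0.
\]
Since $\e^{-c_0}>0$ a.e., \eqref{slope} shows that $(n_0-n_k(t_k))_+\to0$ in measure on $\{n_0\le h/2\}$. As $h$ is arbitrary, this convergence holds in measure on $\Omega$. It is dominated by $n_0$, so it holds in $L^1(\Omega)$. Finally,
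\[
 \|n_k(t_k)-n_0\|_1=2\|(n_0-n_k(t_k))_+\|_1+\io n_k(t_k)-\io n_0,
\]
and $\limsup_k\io n_k(t_k)\le\io n_0$ by \eqref{massgrowth}. Thus $n_k(t_k)\to n_0$ in $L^1(\Omega)$.
\end{proof}

Together with Lemma~\ref{lem:reg}, this allows us to start a classical solution from any element of $X_+$.

\begin{lemma}\label{lem:loc}
For each $U_0\in X_+$ there are $T\in(0,\infty]$ and a classical solution $U$ on $(0,T)$ such that $U(t)\to U_0$ in $X$ as $t\searrow0$, and such that $U$ cannot be extended classically beyond $T$.
\end{lemma}

\begin{proof}
Approximate $U_0$ by regular data, apply Lemma~\ref{lem:std}, and shift each solution slightly in time. This gives classical solutions $U_k$ on maximal intervals $[0,T_k)$ with $U_k(0)\to U_0$ in $X$.

Choose $h$ with $\io(n_0-h)_+\le1$. Let $\delta$ be given by Lemma~\ref{lem:stab} for $\eta=\min\{1,\frac12\|n_0\|_1\}$. For large $k$ we then have
\[
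 \io(n_k(t)-h)_+\le2\quad\text{and}\quad\io n_k(t)\ge\frac12\io n_0\qquad\text{for }t\in[0,\delta]\cap[0,T_k).
\]
By Lemma~\ref{lem:reg}, $T_k>\delta$, and $(U_k)$ is bounded in $C^{2+\theta,1+\theta/2}(\Ombar\times[\tau,\delta))$ for each $\tau\in(0,\delta)$. A subsequence converges in $C^{2,1}_{loc}(\Ombar\times(0,\delta))$ to some $U$. The pressure gradients converge as well, by the fluid equation, and $U$ solves the equations. Since $n\ge0$ and $\io n(t)>0$ for each $t$, the strong maximum principle gives $n>0$.

Applying Lemma~\ref{lem:stab} to $U_k$ with arbitrary $\eta$ and letting $k\to\infty$, we see that $U(t)\to U_0$ as $t\searrow0$. It remains to pass to the maximal extension of $U$.
\end{proof}

At the end of its existence interval, a classical solution leaves behind an admissible state.

\begin{lemma}\label{lem:trace}
Let $U$ be a classical solution on $[t_0,T)$ with $T<\infty$. There is $(n_T,c_T,\uu_T)\in X_+$, with $n_T>0$ a.e., such that as $t\nearrow T$
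\[
 n(t)\to n_T\ \text{in measure},\qquad c(t)\to c_T\ \text{in }L^1(\Omega),\qquad\uu(t)\to\uu_T\ \text{in }L^2_\sigma(\Omega).
\]
The limit $m_T=\lim_{t\nearrow T}\io n(t)-\io n_T$ exists. If $U$ cannot be extended classically beyond $T$, then $m_T\ge4\pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mass}, $U$ is $M$-bounded for some $M$, and $f(n)\in L^1(\Omega\times(t_0,T))$. In particular, $\io n(t)$ has a limit. The limits $c_T$ and $\uu_T$ exist by Lemmata~\ref{lem:c} and~\ref{lem:u}.

By Lemmata~\ref{lem:wh} and~\ref{lem:lin}, $w_h(t)$ converges in $L^1(\Omega)$ for each $h$. Hence $\beta_h(n(t))=w_h(t)\e^{c(t)}$ converges in measure. In view of \eqref{slope} and $|\{n(t)>h/2\}|\le2M/h$, the family $n(t)$ is Cauchy in measure as $t\nearrow T$. Its limit $n_T$ is integrable by Fatou's lemma.

To prove $n_T>0$, we apply Lemma~\ref{lem:test} with $\beta(s)=1/s$ and $\lambda(t)=\e^{t-t_0}\ge1$. Since $\lambda'=\lambda$, for $w=\e^{-\lambda c}/n$ we get
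\[
 g=w\Big\{-2|\nabla\ln n|^2-2(\lambda-1)\nabla\ln n\cdot\nabla c-\lambda(\lambda-1)|\nabla c|^2-\frac{f(n)}n-\lambda n\Big\}.
\]
The first three terms in braces sum to at most $\big(\frac12(\lambda-1)^2-\lambda(\lambda-1)\big)|\nabla c|^2\le0$. Also $-wf(n)/n\le Cw$ where $n\le1$, and $-wf(n)/n\le|f(n)|$ where $n\ge1$. Therefore
\[
 \ddt\io w\le C\io w+\|f(n)\|_1,
\]
so $\io w$ is bounded on $[t_0,T)$. By Fatou's lemma $\e^{-\lambda(T)c_T}/n_T$ is integrable, and hence $n_T>0$ a.e.

Finally, bounded convergence gives, for each $h>0$,
\[
 \io(n(t)-h)_+=\io n(t)-\io\min\{n(t),h\}\to m_T+\io(n_T-h)_+\qquad\text{as }t\nearrow T.
\]
If $m_T<4\pi$, then the right-hand side is less than $4\pi$ for large $h$. In that case \eqref{noconc} holds on some interval $[t',T)$, and $U$ can be extended by Lemma~\ref{lem:reg}.
\end{proof}

We can now carry out the construction.

\begin{proof}[Proof of Theorem~\ref{th1}]
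Put $T_0=0$ and $U(0)=(n_0,c_0,\uu_0)$. Given $T_j<\infty$ and $U(T_j)\in X_+$, let $U$ on $(T_j,T_{j+1})$ be a maximal classical solution starting from $U(T_j)$, as provided by Lemma~\ref{lem:loc}. If $T_{j+1}=\infty$, we stop. Otherwise we define $U(T_{j+1})\in X_+$ as the limit from Lemma~\ref{lem:trace}, which also gives $m_{T_{j+1}}\ge4\pi$. Let $\Sigma$ be the set of all finite $T_j$ with $j\ge1$, and let $T_\infty=\sup_jT_j$.

We apply Lemma~\ref{lem:mass} with initial times $t_0\searrow T_j$. It shows that $f(n)$ is integrable on bounded parts of $\Omega\times(T_j,T_{j+1})$ and that
\[
 \io n(t)=\io n(T_j)+\int_{T_j}^t\io f(n)\qquad\text{for }t\in[T_j,T_{j+1}).
\]
Summation gives \eqref{balance} for $t<T_\infty$, where $\io n(t)>0$ because $U(t)\in X_+$. The mass jumps only downwards, so \eqref{massgrowth} holds with $t_0=0$ for all $t<T_\infty$. By \eqref{balance} and \eqref{f},
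\[
 4\pi\,\#(\Sigma\cap(0,t])<\io n_0+\int_0^t\io f(n)\le\io n_0+(\e^{at}-1)\Big(|\Omega|+\io n_0\Big).
\]
This is \eqref{count}. It shows that the $T_j$ cannot accumulate at a finite time, so $T_\infty=\infty$. The properties in Definition~\ref{def:pw} hold by construction.
\end{proof}

No singular terms appear in the equations at the times in $\Sigma$, even without degradation.

\begin{lemma}\label{lem:distr}
Let $U$ be the solution from Theorem~\ref{th1}. Then the equation $c_t=\Delta c-\nabla\cdot(c\uu)-c+n$ and, for each $h>0$, the equation $\partial_tw_h=\Delta w_h-\nabla\cdot F_h+g_h$ hold in the sense of distributions in $\Omega\times(0,\infty)$. So does the fluid equation, with convection term $\nabla\cdot(\uu\otimes\uu)$, when tested against solenoidal fields.
\end{lemma}

\begin{proof}
The estimates \eqref{ubound}, \eqref{cp}, \eqref{Fg} and \eqref{gL1} hold on bounded parts of $[t_0,T_{j+1})$, uniformly as $t_0\searrow T_j$. In particular $\|c(t)\|_2\le C(1+(t-T_j)^{-1/2})$ there. Thus $\uu\otimes\uu$, $c\uu$, $F_h$ and $g_h$ are locally integrable in $\Ombar\times[0,\infty)$. We test the classical equations on each $(T_j,T_{j+1})$ and sum over $j$. The contributions at the times $T_j$ cancel, because $c$, $\uu$ and $w_h$ are continuous with values in $L^1$.
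\end{proof}

Under \eqref{gomp} we also recover the energy estimates for $c$ and $\uu$.

\begin{proof}[Proof of Theorem~\ref{th2}]
We work on a fixed bounded time interval, on which $\|n\|_1$ is bounded, and allow constants to depend on it. Put $\omega=(1+\io n\ln(1+n))^{1/2}$. By \eqref{gomp} and the integrability of $f(n)$, the function $\omega$ is square integrable in time. If $\|\xi\|_{W^{1,2}}\le1$, then \eqref{MT} with $p=n$ and $v=\omega|\xi|$ gives $\omega\io n|\xi|\le C\omega^2$. Hence
\[
 \io n|\xi|\le C\omega\|\xi\|_{W^{1,2}}\qquad\text{for all }\xi\in W^{1,2}(\Omega).
\]
Testing the second and third equations by $c$ and $\uu$, we obtain outside $\Sigma$
\begin{equation}\label{L2energy}
 \ddt\big(\|c\|_2^2+\|\uu\|_2^2\big)+\|c\|_{W^{1,2}}^2+\|\nabla\uu\|_2^2\le C\omega^2.
\end{equation}

Each $c(T_j)$ belongs to $L^2(\Omega)$. For $j=0$ this is assumed, and for $j\ge1$ it follows from \eqref{cp} with $\xi=0$ and Fatou's lemma. Now take $p=2$ and $\xi=c(T_j)$ in \eqref{cp} and let $s\searrow T_j$. This shows that $\|c(t)\|_2$ stays bounded as $t\searrow T_j$. We may therefore integrate \eqref{L2energy} over each of the finitely many intervals of smoothness. Thus $c$ and $\uu$ have the regularity required in Definition~\ref{def:gen}.

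Outside $\Sigma$, the function $\ell=\ln(1+n)$ satisfies
\begin{equation}\label{leq}
 \ell_t=\nabla\cdot\Big(\nabla\ell-\ell\uu-\frac n{1+n}\nabla c\Big)+|\nabla\ell|^2-\frac n{1+n}\nabla\ell\cdot\nabla c+\frac{f(n)}{1+n}.
\end{equation}
Integration over $\Omega$ gives
\[
 \frac12\|\nabla\ell\|_2^2\le\ddt\io\ell+\frac12\|\nabla c\|_2^2+\|f(n)\|_1.
\]
As $0\le\ell\le\sqrt n$, the function $\ell$ is bounded in $L^2(\Omega)$. So $\nabla\ell$ is square integrable in space and time. By Definition~\ref{def:pw} and Vitali's theorem, $\ell\in C^0([0,\infty);L^1(\Omega))$.

All terms in \eqref{weakc}, \eqref{weaku} and \eqref{super} are thus integrable. We test \eqref{leq} and the equations for $c$ and $\uu$ on each $(T_j,T_{j+1})$ and sum over $j$. By continuity, the contributions at the times in $\Sigma$ cancel. This gives \eqref{weakc}, \eqref{weaku}, and \eqref{super} with equality. The mass inequality follows from \eqref{balance}.
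\end{proof}

\section{Eventual smoothness}

Since a singular time requires more than $4\pi$ of mass, the behaviour for large times can be read off from the mass alone.

\begin{lemma}\label{lem:ev}
Let $U$ be the solution from Theorem~\ref{th1}. Suppose that $t_0\in(0,\infty)\setminus\Sigma$ and $\sup_{t\ge t_0}\io n(t)<4\pi$. Then $\Sigma\subset(0,t_0)$, and \eqref{evbound} holds for every $t_*>t_0$.
\end{lemma}

\begin{proof}
At each $T\in\Sigma$ we have $\lim_{t\nearrow T}\io n(t)=m_T+\io n(T)>4\pi$, so $T<t_0$. Hence $U$ is an $M$-bounded classical solution on $[t_0,\infty)$ for some $M$, and Lemma~\ref{lem:reg} applies with $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
(i) The concave function $\bar f$ is continuous on $(0,\infty)$, so there is $s_*\in(0,4\pi/|\Omega|)$ with $\bar f(s_*)<0$. As $\bar f(0)\ge f(0)\ge0$, concavity gives $\bar f(s)\le\bar f(s_*)$ for $s\ge s_*$. By Jensen's inequality, $y(t)=\frac1{|\Omega|}\io n(t)$ satisfies $y'\le\bar f(y)$ outside $\Sigma$, and $y$ jumps downwards on $\Sigma$. Thus $y$ decreases at rate at least $|\bar f(s_*)|$ whenever $y\ge s_*$. Consequently $y(t)\le s_*$ for all large $t$, and Lemma~\ref{lem:ev} applies. Under \eqref{fDL} we take $\bar f(s)=r_+s-\mu s^\gamma$.

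(ii) We may take $a=0$ in \eqref{f}, so \eqref{count} gives $\#\Sigma<\frac1{4\pi}\io n_0$. Since $\io n(t)\le\io n_0$ for all $t$, the last assertion follows from Lemma~\ref{lem:ev}.
\end{proof}

\end{document}
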